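\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\est}{\mathrm{est}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Linear Size Distance Oracles in $O(m\log\log\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distance oracle stores a weighted undirected graph in little space and, on request, estimates the distance between two of its vertices. For a graph with $n$ vertices and $m$ edges, Mendel and Naor \cite{MN07} showed that $O(n)$ words suffice for stretch $O(\log n)$ and constant query time. Building such an oracle has remained more expensive than reading the graph. The algorithm of \cite{MS09} takes $O(m\log^3 n)$ time, and after the speedup of \cite{BGS17}, a single one of the underlying hierarchical partitions still costs $O(m\log n)$.

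In this paper we construct an oracle with linear size, stretch $O(\log n)$ and constant query time in $O(m\log\log\log n)$ expected time on the word RAM. For every constant $\epsilon>0$, we reach the optimal preprocessing time $O(m)$ with stretch $O(\log^{1+\epsilon}n)$. More generally, for every $1\le k\le\log n$ we obtain stretch $O(k)$, size $O(n^{1+1/k})$ and constant query time in $O(mn^{1/k}\log\log\log n)$ expected time. The bounds on stretch, size and query time hold in the worst case.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with $n$ vertices, $m$ edges and positive edge weights, and let $d_G$ be its shortest path metric. A {\em distance oracle} for $G$ receives two vertices $u,v$ and outputs a number $\hat d(u,v)$. It has {\em stretch} $\alpha$ if every pair satisfies
\[
d_G(u,v)\le \hat d(u,v)\le\alpha\cdot d_G(u,v)~.
\]
An oracle is judged by its stretch, its size in machine words, its query time, and its {\em preprocessing time}, which is the time spent on building it from $G$.

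The tradeoff among the first three quantities is by now well understood. This work is about the fourth. We concentrate on oracles of size $O(n)$, which keep only a constant number of words per vertex.

\subsection{Preprocessing Time of Linear Size Distance Oracles}

The oracle of Thorup and Zwick \cite{TZ05} has stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$, and it is built in $O(kmn^{1/k})$ expected time. For no choice of $k$ do these bounds go below $n\log n$ words or $m\log n$ time. Mendel and Naor \cite{MN07} used Ramsey partitions to get stretch $O(k)$, size $O(n^{1+1/k})$ and constant query time, and Chechik \cite{Che15} later brought the stretch back to $2k-1$. Taking $k=\log n$ gives linear size and stretch $O(\log n)$. Little more can be hoped for: with $O(\log n)$-bit words, counting subgraphs of a high girth graph shows that linear size forces stretch $\Omega(\log n/\log\log n)$ \cite{TZ05}.

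The original Mendel--Naor construction takes more than quadratic time. Mendel and Schwob \cite{MS09} reduced this to $O(mn^{1/k}\log^3n)$. Blelloch, Gu and Sun \cite{BGS17} accelerated it further, by sampling a suitable hierarchical partition in $O(m\log n)$ time. Another line of work aims at dense graphs. Wulff-Nilsen \cite{WN12} matched the Thorup--Zwick guarantees in time $O(\sqrt k\,m+kn^{1+c/\sqrt k})$ for a constant $c$, and further tradeoffs appear in \cite{KR25}. On sparse graphs, the second term of this bound exceeds $m\log n$ for every $k$.

To the best of our knowledge, no construction of a linear size oracle with stretch $O(\log n)$ and constant query time was known to run in $o(m\log n)$ time on all graphs. This leaves the question of how close to linear the preprocessing time can be.

\subsubsection{Our Results}

We determine this preprocessing time up to a factor of $\log\log\log n$. In the word RAM model, we construct oracles of size $O(n)$ and constant query time with
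\begin{itemize}
\item stretch $O(\log n)$, in $O(m\log\log\log n)$ expected time, or
\item stretch $O(\log^{1+\epsilon}n)$, in $O(m)$ expected time, for any constant $\epsilon>0$.
\end{itemize}
Randomness affects only the preprocessing time. In particular, the distances of any $p$ given pairs can be approximated within $O(\log n)$ in $O(m\log\log\log n+p)$ expected time.

Both statements are cases of Theorem~\ref{thm:main}, which also gives stretch $O(k)$ and size $O(n^{1+1/k})$ in time $O(mn^{1/k}\log\log\log n)$ for all $k\le\log n$. We do not obtain time $O(m)$ and stretch $O(\log n)$ simultaneously, and that question remains open.

\subsection{Our Techniques}

The constructions of \cite{TZ05,MS09,BGS17} may scan each edge $\log n$ times or more. Ours makes $O(\log\log\log n)$ passes, each of which breaks the current graphs into much smaller ones.

Consider a graph with $2^{O(y)}$ vertices. We sample its vertices at rate $2^{-y'}$, and let $r(v)$ be the distance from $v$ to the sample. We divide each edge weight by the local value of $r$, and grow balls in the rescaled graph. This treats all distance scales in a single pass. The result is a cover by clusters of $2^{O(y')}$ vertices, in which the ball of radius about $r(u)/y'$ around any vertex $u$ lies in one cluster. Pairs that are this close are handled by recursion on the clusters. For all other pairs, the cover yields a graph on the sample that distorts their distance by $O(y')$. Since the sample is tiny, we can sparsify this graph and then afford a slow oracle for it. Each of these two steps loses a factor of $O(y/y')$, so the stretch is $O(y^2/y')$.

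At first $y=\log n$, and stretch $O(\log n)$ only allows $y'$ to be a constant factor smaller than $y$. However, the recursive calls may use the same stretch $O(\log n)$ although their graphs are smaller. From $y=(\log n)/\lambda$ we can therefore move to about $y'=(\log n)/\lambda^2$. After $O(\log\log\log n)$ such squarings, the graphs are so small that a crude linear time oracle is good enough.

The depth of the recursion must not show up in the size or the query time. The overlap of the covers decreases geometrically with the depth, so a vertex reaches $O(1)$ leaves of the recursion tree in expectation, and polylogarithmically many with high probability. Its data along a branch consists of local indices of geometrically decreasing lengths, which fit in $O(1)$ words. A query finds the right node of the tree by one search in a small set and two lowest common ancestor computations.

Several ingredients come from earlier work. Covers by ball growing are due to \cite{AP90}, and random geometric radii to \cite{LS93,Bar96}; see \cite{Fil21} for their use in covers of constant expected overlap. Random partitions whose scale follows the distance to a subset appear in \cite{LN05}, and distortion bounds that depend only on neighborhood sizes appear in \cite{ABN07}. Our graph on the sample is related to the Voronoi graph of \cite{Meh88} and to the subemulators of \cite{ASZ20}. Running an oracle on top of a spanner follows \cite{MS09,WN12}. The crude oracle uses the star version of Bor\r{u}vka's algorithm from \cite{NS24}.

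\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and lists the known results that we use. Section~\ref{sec:base} gives the crude oracle, and Section~\ref{sec:main} gives the main construction.

\section{Preliminaries}\label{sec:prelim}

We take $G$ to be connected and $n$ to exceed a sufficiently large constant. Logarithms are in base $2$ unless indicated otherwise, and a power of two may have a negative exponent. The weight of a path $\pi$ is $w(\pi)$. For $S\subseteq V$, the induced subgraph is $G[S]$, and $\vol(S)=\sum_{v\in S}\deg_G(v)$.

\medskip\noindent{\bf Model.}
We use a randomized word RAM with word length $\omega\ge\log n$. Edge weights are positive integers that fit in a word, and numbers of $O(\omega)$ bits are handled in constant time. In this model, undirected single-source shortest paths take linear time \cite{Tho99}, and a minimum spanning tree takes linear expected time \cite{KKT95}. A geometric random variable whose parameter is a ratio of $O(\omega)$-bit integers can be drawn in constant expected time \cite{BF13}.

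\medskip\noindent{\bf Trees and small sets.}
After linear preprocessing, lowest common ancestors in a rooted forest are found in constant time \cite{HT84}. A {\em fusion tree} keeps a set of $\omega^{O(1)}$ integers in linear space, and supports insertions, deletions, and predecessor and successor queries in constant time \cite{PT14}.

We also need to explore a ball without paying for the rest of the graph. For this we use one queue per edge length, as in \cite{OMSW10}.

\begin{lemma}\label{lem:dijkstra}
Suppose that every edge length of a graph is a power of two with exponent of absolute value $O(\omega)$, and that some vertices are marked as deleted. The ball of a given radius around a given vertex in the remaining graph, together with the distances from its center, can be found in time linear in the size and the total degree of the ball.
\end{lemma}

\begin{proof}
Run Dijkstra's algorithm. When a vertex is settled, append for each incident edge the other endpoint and its tentative distance to a first-in first-out queue reserved for the length of that edge. Vertices are settled in order of distance, so every queue is sorted, and the smallest entry is the head of some queue. There are $O(\omega)$ nonempty queues. We keep them in two fusion trees, one keyed by edge length and the other by the pair consisting of the head's distance and the edge length. Each entry is thus inserted and extracted in constant time. Extracted entries of deleted or settled vertices are ignored. Once the smallest entry exceeds the radius, we discard all entries and stop.
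\end{proof}

\subsection{The Mendel--Naor Oracle}

An {\em $\alpha$-spanner} of a graph is a spanning subgraph in which no distance grows by more than a factor of $\alpha$. In the following statements, $H$ is a connected graph with $N$ vertices and $M$ edges, and $t\ge1$ is an integer.

\begin{theorem}[By \cite{MN07} and \cite{MS09}]\label{thm:MS}
A distance oracle for $H$ with stretch $O(t)$, size $O(N^{1+1/t})$ and constant query time can be built in $O(MN^{1/t}\log^3N)$ expected time.
\end{theorem}

\begin{theorem}[By \cite{LS22}]\label{thm:LS}
An $O(t)$-spanner of $H$ with $O(N^{1+1/t})$ edges can be built deterministically in $O(M)$ time on the word RAM.
\end{theorem}

Applying Theorem~\ref{thm:MS} to the spanner of Theorem~\ref{thm:LS} gives the form that we need. Loops and parallel edges do no harm, since they can first be removed by bucket sorting.

\begin{lemma}\label{lem:dense}
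A distance oracle for $H$ with stretch $O(t^2)$, size $O(N^{1+1/t})$ and constant query time can be built in $O(M+N^{1+2/t}\log^3N)$ expected time.
\end{lemma}

\section{Distance Oracle with Polylogarithmic Stretch}\label{sec:base}

Let $H$ be a connected graph with $N\ge2$ vertices and $M$ edges. We shrink its vertex set by a factor of $\log^3N$, after which Lemma~\ref{lem:dense} runs in linear time. The clustering, and its loss of a factor $3$ per round, are due to Neiman and Shabat \cite{NS24}. We give a short analysis in the form required for constant time queries.

\subsection{Clustering}

We define graphs $H=H_0,H_1,\dots$, in which ties between weights are broken by a fixed order on the edges of $H$. In round $i$, every vertex of $H_i$ marks its lightest incident edge. The marked edges form a forest without isolated vertices, and each of its trees has exactly one edge marked by both endpoints. Root the tree at one of these two endpoints. Every other vertex has then marked the edge to its parent.

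Divide the non-root vertices according to the parity of their depth, and call the members of the larger class {\em satellites}. The parent of a satellite is not a satellite. To obtain $H_{i+1}$, merge every satellite into its parent, remove loops, and multiply all weights by $3$. A merged vertex keeps the name of the parent. We stop after $\lceil3\log_{4/3}\log N\rceil$ rounds, or earlier if one vertex remains, and let $T$ be the number of rounds performed.

The merges are recorded in a forest $\Phi$ on $V(H)$. A satellite of round $i$ points to its parent, and the length of this pointer is the weight in $H_i$ of the edge that the satellite marked. The roots of $\Phi$ are the vertices of $H_T$.

\begin{lemma}\label{lem:shrink}
The graph $H_T$ has at most $\max\{1,N/\log^3N\}$ vertices. Both $H_T$ and $\Phi$ can be computed in $O(M)$ expected time.
\end{lemma}

\begin{proof}
In each round at least half of the vertices are non-roots, so at least a quarter are satellites. This proves the first claim.

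A marked edge is the lightest edge of $H$ leaving some set of vertices, and so it belongs to the minimum spanning tree. We may therefore compute this tree once and perform the rounds on it alone. It remains a tree under the merges, so round $i$ takes $O(|V(H_i)|)$ time, and all rounds take $O(N)$ time. A final scan of the edges of $H$ produces $H_T$.
\end{proof}

\subsection{Stretch Analysis}

Write $u_i$ for the vertex of $H_i$ into which $u\in V(H)$ has been merged.

\begin{lemma}\label{lem:boruvka}
Let $u,v\in V(H)$ and $D=d_H(u,v)$. For every $i\le T$,
\[
d_H(u_i,v_i)\le d_{H_i}(u_i,v_i)\le3^iD~.
\]
If $u_T=v_T$, then $D\le d_\Phi(u,v)\le3^TD$. Otherwise, $d_\Phi(u,u_T)+d_\Phi(v,v_T)\le3^TD$.
\end{lemma}

\begin{proof}
Merging does not increase distances, which gives the upper bound $3^iD$. An edge of weight $3z$ in $H_{i+1}$ comes from an edge $\{x,y\}$ of weight $z$ in $H_i$. If $x$ or $y$ is a satellite, the edge to its parent has weight at most $z$. The endpoints of the new edge are therefore within distance $3z$ in $H_i$, and the lower bound follows by induction. In particular, every pointer of $\Phi$ is at least as long as the distance in $H$ between its ends, so $d_\Phi\ge d_H$.

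As long as $u_i\ne v_i$, a shortest path between them in $H_i$ has an edge incident to each of them. The edges that they mark thus have weight at most $3^iD$ each. The pointers followed from $u$ and $v$, until they meet or the rounds end, have total length at most $2\sum_{i<T}3^iD\le3^TD$.
\end{proof}

\subsection{An Oracle in Linear Time}

\begin{theorem}\label{thm:base}
A distance oracle for $H$ with stretch $O(\log^{14}N)$, size $O(N)$ and constant query time can be built in $O(M)$ expected time.
\end{theorem}

\begin{proof}
We store:
\begin{enumerate}
\item The forest $\Phi$, prepared for lowest common ancestor queries.
\item The root $u_T$ and the distance $d_\Phi(u,u_T)$ of every vertex $u$.
\item The oracle $\hat d_T$ of Lemma~\ref{lem:dense} for $H_T$, with $t=\lceil\log N\rceil$.
\end{enumerate}
On a query $(u,v)$ with $u_T=v_T$ we output $d_\Phi(u,v)$. On any other query we output
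\[
d_\Phi(u,u_T)+\hat d_T(u_T,v_T)+d_\Phi(v,v_T)~.
\]
Both take constant time. By Lemma~\ref{lem:boruvka}, the output is at least $d_H(u,v)$ and at most $O(3^T\log^2N)\cdot d_H(u,v)$. Since $3\log_{4/3}3<12$, we have $3^T=O(\log^{12}N)$. The bounds on size and preprocessing time follow from Lemmas~\ref{lem:dense} and~\ref{lem:shrink}.
\end{proof}

\section{Distance Oracle with Logarithmic Stretch}\label{sec:main}

We first describe a single pass, which covers a graph by small clusters. We then apply it recursively, until Theorem~\ref{thm:base} is accurate enough.

\subsection{Clustering via Rescaled Ball Growing}\label{sec:cover}

The input consists of a connected graph $H$ with at least two vertices, a nonempty set $A\subseteq V(H)$, and parameters $K\ge2$ and $\theta>0$.

\begin{definition}
For $v\in V(H)$, let $p(v)$ be a nearest vertex of $A$, and let
\[
r(v)=d_H(v,p(v))~,\qquad B(v)=\{v\}\cup\{x \mid d_H(v,x)<r(v)\}~.
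\]
The set $A$ is {\em good} if $|A|\le2|V(H)|/K$ and $|B(v)|\le K^2$ for every $v$.
\end{definition}

All values $p(v)$ and $r(v)$ are found by one shortest path computation from an auxiliary source. Note that $|r(x)-r(y)|\le d_H(x,y)$.

\begin{definition}
The {\em rescaled graph} $H^*$ has the vertices of $H$, and those edges of $H$ that have no endpoint in $A$. The length $w^*(e)$ of such an edge $e=\{x,y\}$ is $w(e)/\min\{r(x),r(y)\}$, rounded up to a power of two.
\end{definition}

\begin{lemma}\label{lem:rescale}
Let $\pi$ be a path in $H$ that starts at $x$ and has at least one edge.
\begin{enumerate}
\item If $\pi$ lies in $H^*$ and $w^*(\pi)\le1/2$, then $w(\pi)<r(x)$.
\item If $w(\pi)\le r(x)/2$, then $\pi$ lies in $H^*$ and $w^*(\pi)\le4w(\pi)/r(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $r(x)>0$. For the first claim, let $e$ be the edge that follows a prefix of weight $W$. The last vertex $y$ of this prefix has $r(y)\le r(x)+W$, so $w(e)\le w^*(e)(r(x)+W)$. By induction along the path,
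\[
r(x)+w(\pi)\le r(x)\prod_{e\in\pi}(1+w^*(e))\le r(x)\exp(1/2)<2r(x)~.
\]
For the second claim, every vertex $y$ of $\pi$ has $r(y)\ge r(x)/2>0$. Hence $\pi$ avoids $A$, and each of its edges has $w^*(e)\le4w(e)/r(x)$.
\end{proof}

Set
\[
h=\left\lceil\frac{3\log K}{\log(1+\theta)}\right\rceil~,\qquad\tau=\frac1{8h}~,\qquad\gamma=\frac1{32h}~.
\]
We repeat the following steps until all vertices are deleted. Here $d^*$ denotes distance in the part of $H^*$ that is present at the start of the iteration.
\begin{enumerate}
\item Let $c$ be the first remaining vertex in a fixed order. Draw $I\in\{0,\dots,h\}$ with $\Pr[I\ge i]=(1+\theta)^{-i}$ for $0\le i\le h$.
\item Output the {\em cluster} $C=\{v\mid d^*(c,v)\le(2I+2)\tau\}$, with {\em center} $c$.
\item Make $C$ the {\em home} of every vertex $v$ that has no home yet and satisfies $d^*(c,v)\le(2I+1)\tau$.
\item Delete all vertices $v$ with $d^*(c,v)\le2I\tau$.
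\end{enumerate}
The center is always deleted, so no vertex is a center twice. Every cluster induces a connected subgraph of $H$. Every vertex receives a home that contains it, at the latest when it is deleted. By Lemma~\ref{lem:dijkstra}, an iteration takes time linear in the total degree of its cluster, apart from the constant expected time for drawing $I$.

\begin{lemma}\label{lem:cover}
The following hold for every outcome of the procedure.
\begin{enumerate}
\item If $v$ belongs to a cluster with center $c$, then $v\in B(c)$ and $c\in B(v)$. In particular, $d_H(c,v)\le r(c)\le2r(v)$.
\item Every path in $H$ that starts at $v$ and has weight at most $\gamma r(v)$ is contained in the home of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\ne c$ is in the cluster of $c$, the two are joined in $H^*$ by a path of length at most $(2h+2)\tau\le1/2$. Apply the first part of Lemma~\ref{lem:rescale} to this path in both directions. This gives $v\in B(c)$ and $c\in B(v)$, and so $r(c)\le r(v)+d_H(c,v)\le2r(v)$. The case $v=c$ is immediate.

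Now let $\pi$ be a path as in the second claim, with at least one edge. By Lemma~\ref{lem:rescale}, it lies in $H^*$ and $w^*(\pi)\le4\gamma=\tau$. Consider the first iteration that deletes a vertex of $\pi$. All of $\pi$ is present at its start, so in this iteration $d^*(c,v)\le2I\tau+\tau$. Thus $v$ receives its home in this iteration or an earlier one, while $\pi$ is still intact. In the iteration that assigns the home, every vertex of $\pi$ is within $(2I+1)\tau+\tau$ of the center, and so belongs to the cluster.
\end{proof}

In particular, if $A$ is good then every cluster has at most $K^2$ vertices. The next lemma controls the overlap.

\begin{lemma}\label{lem:overlap}
Suppose that $A$ is good, and let $q=(1-1/K)/(1+\theta)$. For every vertex $v$ and integer $z\ge0$, the probability that $v$ belongs to more than $z$ clusters is at most $(1-q)^z$.
\end{lemma}

\begin{proof}
Condition on any sequence of iterations after which $v$ is still present. Some later cluster must contain $v$. Let $\beta$ be the probability that $v$ survives the first iteration in which this happens. It suffices to show that $\beta\le1-q$.

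Consider one iteration, with center $c$, conditioned on all the earlier ones. Put $i=\lceil d^*(c,v)/(2\tau)\rceil-1$, which may be $-1$ or infinite. The vertex $v$ is deleted exactly when $I>i$. It joins the cluster and survives exactly when $I=i$. There are three cases.
\begin{itemize}
\item If $i<h$, then $\Pr[I=i]\le\theta\Pr[I>i]$.
\item If $i=h$, then $\Pr[I=i]=(1+\theta)^{-h}\le K^{-3}$. Moreover, $c\in B(v)$ by Lemma~\ref{lem:cover}, so this case arises in at most $K^2$ iterations.
\item If $i>h$, then $\Pr[I=i]=0$.
\end{itemize}
Sum these bounds over the iterations up to and including the first one whose cluster contains $v$, and take expectations. The terms $\Pr[I=i]$ add up to $\beta$, and the terms $\Pr[I>i]$ add up to $1-\beta$. Hence $\beta\le\theta(1-\beta)+1/K$, which rearranges to $1-\beta\ge q$.
\end{proof}

\subsubsection{A Hierarchy of Covers}\label{sec:hierarchy}

Let $1\le k\le\log n$, let $s\in[2,\log n]$ be an integer, and set $F=2^{\lfloor(\log n)/k\rfloor}$. Then $2\le F\le n^{1/k}$ and $k=\Theta(\log n/\log F)$. Until the proof of Theorem~\ref{thm:main} we assume that $F\le\log^4n$.

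For $j\ge0$, define
\[
\lambda_j=2^js^{2^j-1}~,\qquad y_j=\left\lceil\max\left\{\frac{\log n}{\lambda_j},\ \log^{1/15}n\right\}\right\rceil~,
\]
and let $L\ge1$ be the least index with $\lambda_L\ge\log^{14/15}n$. Thus $y_L=\lceil\log^{1/15}n\rceil$ and
\begin{equation}\label{eq:L}
L\le\lceil\log(1+\log_s\log n)\rceil~.
\end{equation}
For $j<L$ we have $y_j\le2(\log n)/\lambda_j$. Since $2^j\lambda_{j+1}=2s\lambda_j^2$, it follows that
\begin{equation}\label{eq:y}
\frac{2^jy_j^2}{y_{j+1}}\le8s\log n\quad\text{for all }j<L~,\qquad\text{and}\qquad\sum_{j<L}y_j\le4\log n~.
\end{equation}

Let $K_j=2^{y_{j+1}}$. As $n$ is large, $K_j\ge\log^{12}n$. Let $\theta_j$ be the largest power of two with $1+\theta_j\le F^{2^{-j-1}}$. Using $(1+\theta_j)^2\ge1+2\theta_j$, we get
\begin{equation}\label{eq:theta}
\prod_{j<L}(1+\theta_j)\le F~,\qquad\text{and}\qquad\log(1+\theta_j)\ge2^{-j-2}\log F~.
\end{equation}
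Denote by $\gamma_j$ the value of $\gamma$ for the parameters $K_j,\theta_j$. By \eqref{eq:theta}, and because $\log F\le y_{j+1}$,
\begin{equation}\label{eq:gamma}
1/\gamma_j=O(2^jy_{j+1}/\log F)~.
\end{equation}

We now build a tree of depth $L$, whose nodes are vertex sets called {\em pieces}. Different nodes are regarded as different pieces even if their sets are equal. The root, at level $0$, is $V$. Let $P$ be a piece at level $j<L$.
\begin{itemize}
\item If $|P|\le K_j^2$, then $P$ has one child with the same vertices, which is the home of all of them.
\item Otherwise $P$ is {\em split}. We sample a set $A_P$ by taking each vertex of $P$ independently with probability $1/K_j$. The children of $P$ are the clusters produced for $H=G[P]$ with $A_P,K_j,\theta_j$.
\end{itemize}
Different pieces use independent random choices. The construction {\em aborts} if a sample is empty, or if splitting a level $j$ piece yields a cluster with more than $K_j^2$ vertices.

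If it does not abort, every piece at level $j$ is connected and has at most $4^{y_j}$ vertices. Every non-leaf piece is the union of its children, and every split piece has at least two children. The {\em home chain} of a vertex $u$ starts at the root and repeatedly moves to the child that is the home of $u$. It ends at the {\em home leaf} of $u$.

The algorithm does not test whether its samples are good. For the analysis, define an {\em ideal run} to be one in which every sample is drawn conditioned on being good. An ideal run never aborts. Let $Z_j(v)$ be the number of level $j$ pieces that contain $v$.

\begin{lemma}\label{lem:copies}
In an ideal run, $\Pr[Z_j(v)>z]\le(1-\frac1{2F})^z$ for all $v\in V$, $j\le L$ and integers $z\ge0$. In particular, $\mathbb E[Z_j(v)]\le2F$. An actual run and an ideal run can be coupled so that they coincide with probability $1-o(1)$.
\end{lemma}

\begin{proof}
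Write $\mathrm{Geo}(a)$ for the number of independent trials up to and including the first success, when the success probability is $a$. A sum of $\mathrm{Geo}(a)$ many independent $\mathrm{Geo}(b)$ variables is distributed as $\mathrm{Geo}(ab)$.

Let $q_j=(1-1/K_j)/(1+\theta_j)$, and condition on the pieces of level $j$. For the pieces that contain $v$, the numbers of children containing $v$ are independent. By Lemma~\ref{lem:overlap}, each is stochastically dominated by $\mathrm{Geo}(q_j)$. By induction, $Z_j(v)$ is dominated by $\mathrm{Geo}(q_0\cdots q_{j-1})$. By \eqref{eq:theta}, this product is at least $(1-L/\log^{12}n)/F\ge1/(2F)$.

For the last claim, consider a split piece $P$ with $K=K_j$. If $A_P$ contains one of the $K^2$ vertices nearest to $v$ in $G[P]$, then $|B(v)|\le K^2$. This fails for some $v$ with probability at most $n\exp(-K)$. Since $|P|/K>K$, the Chernoff bound gives $\Pr[|A_P|>2|P|/K]\le\exp(-K/3)$. So a sample is bad with probability at most $n^{-3}$. Couple the two runs until the first bad sample. An ideal run draws at most $2FnL=o(n^3)$ samples in expectation, and the claim follows by a union bound.
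\end{proof}

\subsection{Stretch Analysis}

We return for a moment to the setting of a single pass, and deal with the pairs that are too far apart for Lemma~\ref{lem:cover}.

\begin{definition}
The {\em sample graph} $S$ has vertex set $A$ and two kinds of edges.
\begin{enumerate}
\item For every edge $\{x,y\}$ of $H$, an edge $\{p(x),p(y)\}$ of weight $r(x)+w(x,y)+r(y)$.
\item For every cluster with center $c$ and every vertex $x$ in it, an edge $\{p(x),p(c)\}$ of weight $r(x)+2r(c)$.
\end{enumerate}
Loops are omitted.
\end{definition}

The edges of the first kind make $S$ connected.

\begin{lemma}\label{lem:sample}
Let $u,v\in V(H)$ and $D=d_H(u,v)$. Then $r(u)+d_S(p(u),p(v))+r(v)\ge D$. If $D>\gamma r(u)$, then
\[
r(u)+d_S(p(u),p(v))+r(v)\le40D/\gamma~.
\]
\end{lemma}

\begin{proof}
By the triangle inequality and Lemma~\ref{lem:cover}, every edge of $S$ is at least as heavy as the distance in $H$ between its endpoints. This proves the first claim.

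For the second, we advance along a shortest path from $u$ to $v$. Let $x$ be the current vertex, and let $x'$ be the last vertex of the path that is at most $\gamma r(x)$ beyond $x$ (possibly $x'=x$). By Lemma~\ref{lem:cover}, both lie in the home of $x$, whose center $c$ has $r(c)\le2r(x)$. Also $r(x')\le2r(x)$. Passing through $p(c)$, we obtain
\[
d_S(p(x),p(x'))\le r(x)+r(x')+4r(c)\le11r(x)~.
\]
If $x'=v$ we stop. This final step costs at most $11(r(u)+D)\le22D/\gamma$.

Otherwise, let $x''$ be the vertex after $x'$, and let $\ell>\gamma r(x)$ be the weight of the subpath from $x$ to $x''$. The edge $\{x',x''\}$ shows that
\[
d_S(p(x'),p(x''))\le r(x')+w(x',x'')+r(x'')\le2r(x)+2\ell~.
\]
Hence $d_S(p(x),p(x''))\le13r(x)+2\ell\le15\ell/\gamma$, and we continue from $x''$.

The weights $\ell$ add up to at most $D$, so $d_S(p(u),p(v))\le37D/\gamma$. Finally, $r(u)+r(v)\le2r(u)+D\le3D/\gamma$.
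\end{proof}

We attach estimates to the pieces as follows. For a split piece $P$ at level $j$, write $p_P,r_P,S_P$ for the objects defined by its pass. Let $\hat r_P(v)$ be $r_P(v)$ rounded up to a power of two, or $0$ if $r_P(v)=0$. Let $\hat d_P$ be the oracle of Lemma~\ref{lem:dense} for $S_P$, with parameter $t_j=\lceil16y_j/y_{j+1}\rceil$. For $u,v\in P$, set
\[
\est_P(u,v)=\hat r_P(u)+\hat d_P(p_P(u),p_P(v))+\hat r_P(v)~.
\]
For a leaf $P$ with at least two vertices, $\est_P$ is the oracle of Theorem~\ref{thm:base} for $G[P]$. In both cases, $\est_P(u,v)\ge d_{G[P]}(u,v)\ge d_G(u,v)$.

A piece may contain two vertices without containing a shortest path between them. To handle this, each piece $P$ also gets a diameter bound $\Delta(P)$. The root has $\Delta=\infty$, and an only child inherits the value of its parent. A child with center $c$ of a split piece $P$ gets the value $\min\{\Delta(P),2r_P(c)\}$. By Lemma~\ref{lem:cover}, $\Delta(P)\ge d_G(u,v)$ for all $u,v\in P$.

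\begin{lemma}\label{lem:stretch}
Suppose that the construction does not abort. Let $u\ne v$, and let $P$ be the last piece on the home chain of $u$ that contains $v$. Then $P$ is a leaf or a split piece, and
\[
d_G(u,v)\le\min\{\Delta(P),\est_P(u,v)\}\le O(sk)\cdot d_G(u,v)~.
\]
\end{lemma}

\begin{proof}
An only child contains all vertices of its parent, so $P$ is a leaf or is split. The lower bound was noted above.

Let $P_0\supseteq\dots\supseteq P_L$ be the home chain of $u$, with $P=P_j$. Fix a shortest path $\pi$ between $u$ and $v$ in $G$, and let $D$ be its weight. Let $i$ be the largest index such that $P_i$ contains $\pi$. Then $i\le j$ and $d_{G[P_i]}(u,v)=D$.

If $i=L$, then Theorem~\ref{thm:base} gives
\[
\est_P(u,v)\le O(y_L^{14})\cdot D=O(\log^{14/15}n)\cdot D~.
\]
This is $O(k)\cdot D$, because $F\le\log^4n$ implies $k=\Omega(\log n/\log\log n)$.

Suppose now that $i<L$. The path $\pi$ is not contained in $P_{i+1}$. Therefore $P_i$ is split, and $D>\gamma_i\,r_{P_i}(u)$ by Lemma~\ref{lem:cover}. If $j=i$, then Lemmas~\ref{lem:dense} and~\ref{lem:sample} give $\est_P(u,v)\le O(t_i^2/\gamma_i)\cdot D$. If $j>i$, then by Lemma~\ref{lem:cover},
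\[
\Delta(P)\le\Delta(P_{i+1})\le4r_{P_i}(u)<4D/\gamma_i~.
\]
In either case, \eqref{eq:gamma} and \eqref{eq:y} bound the stretch by
\[
O\!\left(\frac{t_i^2}{\gamma_i}\right)=O\!\left(\frac{y_i^2}{y_{i+1}^2}\cdot\frac{2^iy_{i+1}}{\log F}\right)=O\!\left(\frac{s\log n}{\log F}\right)=O(sk)~.\qedhere
\]
\end{proof}

\subsection{An Oracle with Constant Query Time}

It remains to store the hierarchy in a way that costs no factor of $L$ in space or query time.

\begin{theorem}\label{thm:main}
Let $G$ be a connected undirected weighted graph with $n$ vertices and $m$ edges. For every $k\in[1,\log n]$ and integer $s\in[2,\log n]$, a distance oracle for $G$ with stretch $O(sk)$, size $O(n^{1+1/k})$ and constant query time can be built in expected time
\[
O\big(mn^{1/k}\log(1+\log_s\log n)\big)~.
\]
In particular, for $k=\log n$ the size is $O(n)$. The choice $s=2$ then gives stretch $O(\log n)$ in time $O(m\log\log\log n)$. For a constant $\epsilon\in(0,1]$, the choice $s=\lfloor\log^\epsilon n\rfloor$ gives stretch $O(\log^{1+\epsilon}n)$ in time $O(m)$.
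\end{theorem}

\begin{proof}
If $F>\log^4n$, then $\log^3n\le n^{3/(4k)}$, and Theorem~\ref{thm:MS} with $t=4\lceil k\rceil$ already proves the claim. Otherwise we build the hierarchy of Section~\ref{sec:hierarchy} and number its leaves in depth-first order. The oracle consists of:
\begin{enumerate}
\item The tree of pieces with all one-child nodes suppressed, prepared for lowest common ancestor queries. The remaining nodes are the leaves and the split pieces. Each stores its level and its value $\Delta$, but not its vertex set.
\item The oracle $\hat d_P$ of every split piece, and the oracle $\est_Q$ of every leaf $Q$ with at least two vertices.
\item For every leaf $Q$ and vertex $v\in Q$, a {\em record} $R(Q,v)$. It holds the index of $v$ in $Q$. For each split ancestor $P$ of $Q$, it also holds the index of $p_P(v)$ in $A_P$ and the value $\hat r_P(v)$.
\item For every vertex $v$, a fusion tree on the numbers of the leaves that contain $v$, with pointers to these leaves and to the corresponding records. The vertex also points to its home leaf and to its record there.
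\end{enumerate}

A record fits in $O(1)$ words. Indeed, the index for level $j$ takes $2y_j$ bits, and by \eqref{eq:y} these add up to $O(\log n)$. Each value $\hat r_P(v)$ is zero or is given by an exponent of $O(\log\omega)$ bits, and $L\log\omega=O(\omega)$ by \eqref{eq:L}. All records share one layout, so the fields of a given level are read in constant time.

\medskip\noindent{\bf Query and stretch.}
Let $(u,v)$ be a query. If $u=v$ we output $0$. Otherwise, let $Q$ be the home leaf of $u$. In the fusion tree of $v$, find the predecessor and the successor of $Q$, where $Q$ itself is allowed. Of these at most two leaves, let $Q'$ be the one whose lowest common ancestor $P$ with $Q$ is deeper. We output $\min\{\Delta(P),\est_P(u,v)\}$, reading the data of $u$ and $v$ from $R(Q,u)$ and $R(Q',v)$.

A piece contains $v$ if and only if some leaf below it does, and the leaves below a piece have consecutive numbers. Hence $P$ is the last piece on the home chain of $u$ that contains $v$, and Lemma~\ref{lem:stretch} gives the stretch. The query takes constant time, provided that every vertex lies in at most $\log^6n$ leaves.

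\medskip\noindent{\bf Size.}
Consider an ideal run. By Lemma~\ref{lem:copies} and a union bound, the condition just stated holds with probability $1-o(1)$. Items 1, 3 and 4, and the oracles of the leaves, take $O(\sum_vZ_L(v))$ words. This is $O(Fn)$ in expectation.

For a split piece $P$ at level $j$ we have $|A_P|\le2|P|/K_j$. Moreover, $|A_P|^{2/t_j}\le4^{2y_j/t_j}\le K_j^{1/4}$ and $\log^3n\le K_j^{1/4}$. Therefore
\begin{equation}\label{eq:cheap}
|A_P|^{1+2/t_j}\log^3n\le\frac{2|P|}{\sqrt{K_j}}\le\frac{2|P|}{\log^6n}~.
\end{equation}
By Lemmas~\ref{lem:dense} and~\ref{lem:copies}, the oracles $\hat d_P$ have expected total size $O(LFn/\log^6n)=O(Fn)$.

\medskip\noindent{\bf Preprocessing time.}
For a split piece $P$, drawing the sample and computing $p_P$, $r_P$ and the rescaled graph take $O(\vol(P))$ time. Growing the children $C$ of $P$ and extracting the graphs $G[C]$ take $O(\sum_C\vol(C))$ time. The graph $S_P$ has $O(\vol(P)+\sum_C|C|)$ edges, and by Lemma~\ref{lem:dense} and \eqref{eq:cheap}, its oracle is built within the same expected time. A leaf $Q$ takes $O(\vol(Q))$ expected time by Theorem~\ref{thm:base}. The records are filled in while descending the tree, in constant time per vertex of each piece. Items 1 and 4 take time linear in the total size of the pieces.

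The expected time of an ideal run is thus
\[
O\Big(\sum_{j=0}^{L}\sum_{v\in V}\deg_G(v)\cdot\mathbb E[Z_j(v)]\Big)=O(LFm)~.
\]

The actual algorithm starts over whenever the construction aborts, a vertex lies in more than $\log^6n$ leaves, or the time or size exceeds eight times the respective bound above. By Markov's inequality and the coupling of Lemma~\ref{lem:copies}, an attempt succeeds with probability at least $3/4-o(1)$. The expected total time is therefore $O(LFm)$, which is as claimed by \eqref{eq:L} and $F\le n^{1/k}$. Lemma~\ref{lem:stretch} does not require the samples to be good, so every successful attempt has the stated stretch, size and query time.
\end{proof}

\begin{thebibliography}{OMSW10}

\bibitem[ABN07]{ABN07} I.~Abraham, Y.~Bartal and O.~Neiman. Local embeddings of metric spaces. In {\em STOC}, 2007.

\bibitem[AP90]{AP90} B.~Awerbuch and D.~Peleg. Sparse partitions. In {\em FOCS}, 1990.

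\bibitem[ASZ20]{ASZ20} A.~Andoni, C.~Stein and P.~Zhong. Parallel approximate undirected shortest paths via low hop emulators. In {\em STOC}, 2020.

\bibitem[Bar96]{Bar96} Y.~Bartal. Probabilistic approximations of metric spaces and its algorithmic applications. In {\em FOCS}, 1996.

\bibitem[BF13]{BF13} K.~Bringmann and T.~Friedrich. Exact and efficient generation of geometric random variates and random graphs. In {\em ICALP}, 2013.

\bibitem[BGS17]{BGS17} G.~E.~Blelloch, Y.~Gu and Y.~Sun. Efficient construction of probabilistic tree embeddings. In {\em ICALP}, 2017. arXiv:1605.04651.

\bibitem[Che15]{Che15} S.~Chechik. Approximate distance oracles with improved bounds. In {\em STOC}, 2015.

\bibitem[Fil21]{Fil21} A.~Filtser. Hop-constrained metric embeddings and their applications. In {\em FOCS}, 2021. arXiv:2106.14969.

\bibitem[HT84]{HT84} D.~Harel and R.~E.~Tarjan. Fast algorithms for finding nearest common ancestors. {\em SIAM J. Comput.}, 13(2), 1984.

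\bibitem[KKT95]{KKT95} D.~R.~Karger, P.~N.~Klein and R.~E.~Tarjan. A randomized linear-time algorithm to find minimum spanning trees. {\em J. ACM}, 42(2), 1995.

\bibitem[KR25]{KR25} A.~Kadria and L.~Roditty. Faster algorithms for $(2k-1)$-stretch distance oracles. arXiv:2507.06721, 2025.

\bibitem[LN05]{LN05} J.~R.~Lee and A.~Naor. Extending Lipschitz functions via random metric partitions. {\em Invent. Math.}, 160(1), 2005.

\bibitem[LS93]{LS93} N.~Linial and M.~Saks. Low diameter graph decompositions. {\em Combinatorica}, 13(4), 1993.

\bibitem[LS22]{LS22} H.~Le and S.~Solomon. Near-optimal spanners for general graphs in (nearly) linear time. In {\em SODA}, 2022. arXiv:2108.00102.

\bibitem[Meh88]{Meh88} K.~Mehlhorn. A faster approximation algorithm for the Steiner problem in graphs. {\em Inform. Process. Lett.}, 27(3), 1988.

\bibitem[MN07]{MN07} M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. {\em J. Eur. Math. Soc.}, 9(2), 2007.

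\bibitem[MS09]{MS09} M.~Mendel and C.~Schwob. Fast C-K-R partitions of sparse graphs. {\em Chicago J. Theoret. Comput. Sci.}, 2009. arXiv:0809.1902.

\bibitem[NS24]{NS24} O.~Neiman and I.~Shabat. Path-reporting distance oracles with linear size. arXiv:2405.14254, 2024.

\bibitem[OMSW10]{OMSW10} J.~B.~Orlin, K.~Madduri, K.~Subramani and M.~Williamson. A faster algorithm for the single source shortest path problem with few distinct positive lengths. {\em J. Discrete Algorithms}, 8(2), 2010.

\bibitem[PT14]{PT14} M.~P\u{a}tra\c{s}cu and M.~Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. In {\em FOCS}, 2014.

\bibitem[Tho99]{Tho99} M.~Thorup. Undirected single-source shortest paths with positive integer weights in linear time. {\em J. ACM}, 46(3), 1999.

\bibitem[TZ05]{TZ05} M.~Thorup and U.~Zwick. Approximate distance oracles. {\em J. ACM}, 52(1), 2005.

\bibitem[WN12]{WN12} C.~Wulff-Nilsen. Approximate distance oracles with improved preprocessing time. In {\em SODA}, 2012. arXiv:1109.4156.

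\end{thebibliography}
\end{document}
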